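\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
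\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Ntot}{\mc{N}_{\mathrm{tot}}}
\newcommand{\Nst}{\mc{N}_{\mathrm{st}}}
\newcommand{\Sst}{\Sigma_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{1\baselineskip}{\normalfont\large\scshape\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
\makeatother

\title{\bfseries An Elementary Proof of the Complexity Formulas\\ for the Elastic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Ben Arous, Bourgade and McKenna on the annealed complexity of the elastic manifold: the formulas for critical points and for local minima, the transition at the Larkin mass, and the quadratic and cubic near-critical laws. We reweight the law of the Hessian by its determinant and integrate by parts. Critical points are then counted by a maximum principle, and local minima by a trace identity together with convexity in the mass. No determinant concentration, local law, Wegner estimate or stability theory for the Matrix Dyson Equation is needed.

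The argument also applies to soft spins in an anisotropic well. There it shows that outliers in the well do not change the complexity of minima, which answers a question of the same authors.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Complexity of the elastic manifold.}
The elastic manifold consists of finitely many points of $\R^N$, indexed by a periodic lattice. Each point is tied to its lattice neighbors by springs, is held near the origin by a mass term, and feels its own random potential. Fyodorov and Le Doussal \cite{FLD20} predicted the exponential growth rates, as $N \to \infty$, of the mean numbers of critical points and of local minima of the energy. Both rates are positive exactly when the mass is below the Larkin mass. Ben Arous, Bourgade and McKenna proved these predictions in \cite[Theorems 2.2 and 2.4]{BBM24}. We prove the same two theorems, under the same hypotheses, by a more elementary route.

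\subsection{Determinants and the original proof.}
By the Kac-Rice formula, one has to estimate $\E\abs{\det H}$ and $\E[\det(H)\mathbf{1}_{H>0}]$, where the Hessian has the form
\[
    H = K \otimes \Id_N + \diag(\xi) \otimes \Id_N + W.
\]
Here $K$ is a fixed matrix indexed by the lattice, $\xi$ has one Gaussian coordinate per site, and $W$ has one independent GOE block per site.

The proof in \cite{BBM24} conditions on $\xi$. For every value of $\xi$ it finds the growth rate of the determinant, using the general results of \cite{BBM22} and the stability theory of the Matrix Dyson Equation. For minima it also excludes outlying eigenvalues, using the local law of \cite{AEKN19}. The Laplace method then gives a variational problem with one variable per site, which a concavity theorem reduces to one variable. That last problem is solved along the Burgers flow, with the help of a new edge estimate for free convolutions. Later work on the model \cite{XZ22,BK24} uses or complements this result, and we know of no other proof.

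\subsection{Reweighting by the determinant.}
We never compute the determinant at a given $\xi$. Instead, we use it as a weight on the joint law of $(\xi,W)$. Let $M$ be the matrix of normalized block traces of the resolvent of $H$. Its size does not depend on $N$, and under the weighted law it solves the Dyson equation in the limit. Three observations then give the theorem.

\begin{enumerate}[label=(\arabic*)]
\item Under the weight $\abs{\det(H-\ii\eta)}$, integration by parts shows that $\xi$ cancels the real part of the self-energy. A maximum principle solves the remaining equation (Lemma \ref{lem:maximum}). This gives the $\eta$-derivative of $\log \E\abs{\det(H-\ii\eta)}$.
\item Since $H$ contains a Gaussian multiple of the identity, the logarithms of both expectations are convex in the mass, up to an explicit quadratic. This convexity and Jensen's inequality let us send $\eta$ to $0$ with no information on small eigenvalues (Lemma \ref{lem:eta}).
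\item Above the Larkin mass, the count of minima is squeezed between one and the total count. Below it, convexity bounds the count of minima from below by a tangent line drawn at the Larkin mass. A trace identity (Lemma \ref{lem:trace}) shows that this bound is sharp. In particular, we never have to show that $H$ is positive definite with high probability.
\end{enumerate}

Several ingredients are borrowed. The cancellation in (1) is the saddle point equation of \cite{FLD20}, written there for constant $\xi$; it also appears in \cite[Section 5.2]{BBM24}. Deriving the Dyson equation from Gaussian integration by parts and concentration is classical \cite{PS11,GZ00}. The existence of a global minimum is the usual lower bound in the study of topologically trivial phases \cite{BCNS22,XZ22}; here we carry it into the glassy phase.

Apart from textbook facts on Gaussian measures, the proof for the elastic manifold quotes two results, both of which are also used in \cite{BBM24}. One is the Kac-Rice formula. The other is Biane's description of free convolution with a semicircle law, which serves only to rewrite our answer in the form given in \cite{BBM24}. Our method relies on the structure of these Hessians, and does not replace the general determinant asymptotics of \cite{BBM22}.

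Section \ref{sec:results} contains the statements. Section \ref{sec:weights} collects the estimates common to both models. Section \ref{sec:manifold} treats the elastic manifold, and Section \ref{sec:soft} gives the changes needed for soft spins. The Appendix recalls the Kac-Rice computation.

\subsection*{Notations.}
The trace of a matrix is $\Tr$, and $\tr$ is the trace divided by the dimension. The operator and Hilbert-Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\mathrm{HS}}$. Scalars are identified with multiples of the identity, and real symmetric matrices are ordered as quadratic forms. The semicircle law of variance $b$ is $\rho_{\mathrm{sc},b}$, and $\boxplus$ is free additive convolution. Positive constants $c, C$ may change from line to line and never depend on $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

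\subsection{Elastic manifold.}
Let $\Omega = (\Z/L\Z)^d$, which has $n = L^d$ sites, and let $\Delta \leq 0$ be its lattice Laplacian. Given $\mu_0, t_0 > 0$, set $K = \mu_0 - t_0\Delta$. Let $V_N(\cdot,x)$, $x \in \Omega$, be independent centered Gaussian fields on $\R^N$ with covariance
\[
    \E[V_N(y,x)V_N(y',x)] = N B\left(\frac{\|y-y'\|^2}{N}\right).
\]
As in \cite{BBM24}, $B$ is the Laplace transform of a finite measure on $[0,\infty)$, it has four derivatives at zero, and $B(0)$, $B'(0)$, $B''(0)$ are nonzero. The energy of $\mathbf{u} : \Omega \to \R^N$ is\footnote{The factor $\frac12$ is missing from the displayed Hamiltonian in \cite{FLD20,BBM24}. Both papers take the Hessian of the quadratic term to be $K \otimes \Id_N$, so their formulas refer to \eqref{eqn:hamiltonian}. Without the factor, replace $(\mu_0,t_0)$ by $(2\mu_0,2t_0)$ everywhere.}
\begin{equation}
\label{eqn:hamiltonian}
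    \mc{H}[\mathbf{u}] = \frac12 \sum_{x,y \in \Omega} K_{xy} \ip{\mathbf{u}(x),\mathbf{u}(y)} + \sum_{x \in \Omega} V_N(\mathbf{u}(x),x).
\end{equation}
We write $\Ntot$ for its number of critical points and $\Nst$ for its number of local minima.

\subsubsection*{History.}
For a single site, critical points were counted by Fyodorov \cite{Fyo04} and minima by Fyodorov and Williams \cite{FW07}, using the orthogonal invariance of the Hessian. For a general lattice, \cite{FLD20} expressed both complexities as integrals over the mass, assuming that the determinant is self-averaging, and \cite{BBM24} proved variational formulas for them. We start from a third form of the answer, in which the phase diagram is easy to see.

\subsubsection*{Results.}
Throughout, $\nu$ is a probability measure with compact support in $(0,\infty)$, and $b > 0$.

\begin{defn}
Set
\begin{equation}
\label{eqn:sigma}
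    \Sigma(\nu,b) = \int_0^\infty \left( \int \frac{\nu(\diff\lambda)}{\lambda^2+r^2} - \frac1b \right)_+ r \diff r, \qquad
    \Sst(\nu,b) = \int_0^\infty \left( \int \frac{\nu(\diff\lambda)}{(\lambda+r)^2} - \frac1b \right)_+ r \diff r.
\end{equation}
\end{defn}

\begin{thm}
\label{thm:limit}
Let $\nu$ be the empirical spectral measure of $K$, and let $b = 4B''(0)$. Then
\[
    \lim_{N \to \infty} \frac{1}{NL^d} \log \E[\Ntot] = \Sigma(\nu,b), \qquad
    \lim_{N \to \infty} \frac{1}{NL^d} \log \E[\Nst] = \Sst(\nu,b).
\]
\end{thm}

\begin{defn}
\label{def:parameters}
Set $I_k = \int \lambda^{-k} \nu(\diff\lambda)$ and $b_c = 1/I_2$. If $b > b_c$, define the positive numbers $q_0$, $a$, $\theta$ by
\begin{equation}
\label{eqn:parameters}
    \int \frac{\nu(\diff\lambda)}{\lambda^2+q_0^2} = \frac1b, \qquad \int \frac{\nu(\diff\lambda)}{(\lambda+a)^2} = \frac1b, \qquad \theta = a + b \int \frac{\nu(\diff\lambda)}{\lambda+a}.
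\end{equation}
If $b \leq b_c$, set $q_0 = 0$. Finally, let $\ell$ be the left edge of the support of $\rho = \rho_{\mathrm{sc},b} \boxplus \nu$, and let
\[
    v = -b \int \frac{\lambda \, \nu(\diff\lambda)}{\lambda^2+q_0^2}, \qquad
    F(u) = -\int \log\lambda \, \nu(\diff\lambda) + \int \log\abs{\lambda-u} \rho(\diff\lambda) - \frac{u^2}{2b}.
\]
\end{defn}

For the elastic manifold, $\int \log\lambda \, \nu(\diff\lambda) = L^{-d}\log\det K$. Since $\Delta$ is singular, the function $\mu \mapsto \tr[(\mu-t_0\Delta)^{-2}]$ decreases strictly from $+\infty$ to $0$ on $(0,\infty)$. The \emph{Larkin mass} $\mu_c$ is the point where it equals $1/b$. Thus $b \leq b_c$ if and only if $\mu_0 \geq \mu_c$, and otherwise $a = \mu_c - \mu_0$.

\begin{thm}
\label{thm:phase}
For all $\nu$ and $b$,
\begin{equation}
\label{eqn:variational}
    \Sigma(\nu,b) = \sup_{u \in \R} F(u), \qquad \Sst(\nu,b) = \sup_{u \leq \ell} F(u).
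\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $b \leq b_c$ (for the elastic manifold, $\mu_0 \geq \mu_c$), then $\Sigma(\nu,b) = \Sst(\nu,b) = 0$;
\item if $b > b_c$ (for the elastic manifold, $\mu_0 < \mu_c$), then $\Sigma(\nu,b) > \Sst(\nu,b) > 0$, with $\Sigma(\nu,b) = F(v)$ and $\Sst(\nu,b) = F(\ell)$;
\item as $b \downarrow b_c$ with $\nu$ fixed,
\[
    \Sigma(\nu,b) = \frac{I_2^4}{4I_4}(b-b_c)^2 + O((b-b_c)^3), \qquad
    \Sst(\nu,b) = \frac{I_2^6}{24I_3^2}(b-b_c)^3 + O((b-b_c)^4).
\]
\end{enumerate}
\end{thm}

Together, Theorems \ref{thm:limit} and \ref{thm:phase} contain every assertion of \cite[Theorems 2.2 and 2.4]{BBM24}. The parameter called $c$ there is $q_0^2/b^2$.

\subsection{Soft spins in an anisotropic well.}
This model is the function $y \mapsto \frac12\ip{y,D_Ny} + V_N(y)$ on $\R^N$. Here $D_N$ is deterministic and symmetric, and $V_N$ is a centered Gaussian field with covariance $NB(\|y-y'\|^2/(2N))$, for $B$ as above. We keep the notation $\Ntot$, $\Nst$.

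\subsubsection*{History.}
The model was introduced in \cite{BBM24}. Theorem 2.6 there computes its complexity when the spectral measure of $D_N$ converges at a polynomial rate. For minima it also assumes that $D_N$ has no outliers, and Remark 2.7 there leaves the effect of outliers open.

\subsubsection*{Results.}
Both assumptions can be dropped.

\begin{thm}
\label{thm:soft}
Suppose that the spectra of the $D_N$ lie in a fixed compact subset of $(0,\infty)$, and that their empirical spectral measures converge weakly to $\nu$. Then, with $b = B''(0)$,
\[
    \lim_{N \to \infty} \frac1N \log \E[\Ntot] = \Sigma(\nu,b), \qquad
    \lim_{N \to \infty} \frac1N \log \E[\Nst] = \Sst(\nu,b).
\]
\end{thm}

The phase diagram of this model \cite[Theorem 2.8]{BBM24} is again given by Theorem \ref{thm:phase}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hessian weighted by its determinant}
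\label{sec:weights}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the elastic manifold, set $A = K \otimes \Id_N$. For soft spins, set $A = D_N$ and $n = 1$. In both cases consider the $nN \times nN$ matrix
\[
    H = A + \diag(\xi) \otimes \Id_N + W, \qquad W = \bigoplus_x W_x,
\]
where the $\xi_x$ and $W_x$ are all independent, $\xi_x$ is a centered Gaussian of variance $b/N$, and $W_x$ is an $N \times N$ GOE matrix with $\E[(W_x)_{ij}(W_x)_{kl}] = \frac bN(\delta_{ik}\delta_{jl} + \delta_{il}\delta_{jk})$. Equivalently, $W$ is $\sqrt{2b/N}$ times a standard Gaussian vector in the space of symmetric block-diagonal matrices with the norm $\|\cdot\|_{\mathrm{HS}}$.

Like \cite{FLD20,BBM24}, we start from the following exact identities, whose standard proof is in the Appendix. The inequality holds because the energy has a global minimum.

\begin{lem}
\label{lem:kacrice}
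For every $N$,
\[
    \E[\Ntot] = \frac{\E\abs{\det H}}{\det A}, \qquad \E[\Nst] = \frac{\E[\det(H)\mathbf{1}_{H>0}]}{\det A} \geq 1.
\]
\end{lem}

For $\eta > 0$, define probability measures $\P_\eta$ and $\P_+$, with expectations $\E_\eta$ and $\E_+$, by
\[
    \diff\P_\eta \propto \abs{\det(H-\ii\eta)} \diff\P, \qquad \diff\P_+ \propto \det(H)\mathbf{1}_{H>0} \diff\P.
\]
Write $R_{xy}(z)$ for the $N \times N$ blocks of $R(z) = (H-z)^{-1}$, and set
\[
    M_{xy}(z) = \frac1N \Tr R_{xy}(z), \qquad \phi_N(z) = \frac{1}{nN} \log \E\abs{\det(H-z)}, \qquad \bar\xi = \frac1n \sum_x \xi_x.
\]
The $n \times n$ matrix $M(z)$ is an average of $N$ principal submatrices of $R(z)$. Hence $\|M(z)\| \leq \|R(z)\|$, and $\im M_{xx}(\ii\eta) \geq 0$. When $H > 0$, the matrix $M(-\eta)$ is real, symmetric and positive definite.

Adding $r \in \R$ to $H$ amounts to adding $r$ to each $\xi_x$. So for any nonnegative function $f$,
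\begin{equation}
\label{eqn:shift}
    \frac{1}{nN} \log \E[f(H+r)] + \frac{r^2}{2b} = \frac{1}{nN} \log \E\bigl[f(H) \, e^{nNr\bar\xi/b}\bigr].
\end{equation}
By H\"older's inequality, this is a \emph{convex} function of $r$.

\begin{lem}
\label{lem:apriori}
There is a constant $C$ such that, for all $u \in \R$ and $\eta \geq 0$,
\begin{equation}
\label{eqn:apriori}
    \E\abs{\det(H-u-\ii\eta)}^2 \leq (\eta^2 + 2u^2 + C)^{nN}.
\end{equation}
If $\Q$ is $\P_+$, or $\P_\eta$ for a fixed $\eta > 0$, then events of $\P$-probability $O(e^{-cN^2})$ have $\Q$-probability tending to zero, and there is a constant $T$ with $\Q(\xi \in [-T,T]^n) \to 1$.
\end{lem}
\begin{proof}
By the inequality of arithmetic and geometric means, $\abs{\det(H-u-\ii\eta)}^2 \leq (\eta^2+2u^2+2\tr H^2)^{nN}$. Also
\[
    \tr H^2 \leq 3\|A\|^2 + \frac{3b}{nN} \, \chi^2_n + \frac{6b}{nN^2} \, \chi^2_{nN(N+1)/2},
\]
where the two chi-squared variables come from $\xi$ and $W$. Since $\E[(\chi^2_k)^p] = k(k+2)\cdots(k+2p-2) \leq (k+2p)^p$, the $L^{nN}$ norm of $\tr H^2$ is bounded in $N$. Minkowski's inequality gives \eqref{eqn:apriori}.

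By Lemma \ref{lem:kacrice}, the normalizing constant of $\Q$ is at least $\det A \geq e^{-CN}$. So \eqref{eqn:apriori} and the Cauchy-Schwarz inequality give $\Q(S) \leq e^{CN}\P(S)^{1/2}$ for every event $S$. Both claims follow, the second because $\P(\xi \notin [-T,T]^n) \leq 2ne^{-NT^2/(2b)}$.
\end{proof}

The next lemma removes the singularity of the logarithm.

\begin{lem}
\label{lem:eta}
There is a constant $C$ such that $\phi_N(0) \leq \phi_N(\ii\eta) \leq \phi_N(0) + C\sqrt\eta$ for all $N$ and all $\eta > 0$.
\end{lem}
\begin{proof}
The first inequality holds because $H$ has real spectrum. For the second, note that $\phi_N(0) \geq -C$ by Lemma \ref{lem:kacrice}, and that $\phi_N(u) \leq \frac12\log(2u^2+C)$ for real $u$ by \eqref{eqn:apriori}. By \eqref{eqn:shift}, the function $\phi_N(u) + u^2/(2b)$ is convex, so on $[-1,0]$ and on $[0,1]$ it lies below its chord. This gives $\phi_N(u) \leq \phi_N(0) + C\abs{u}$ for $\abs{u} \leq 1$. Using the logarithmic bound for $\abs{u} \geq 1$, we obtain
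\[
    \phi_N(u) \leq h(u) := \phi_N(0) + C\sqrt{\abs{u}} \qquad \text{for all } u \in \R.
\]
Let $\gamma(\diff u) = \frac{\eta \diff u}{\pi(u^2+\eta^2)}$ be the Cauchy law. The Poisson formula $\log\abs{\lambda-\ii\eta} = \int \log\abs{\lambda-u} \gamma(\diff u)$ holds for every real $\lambda$. Apply it to each eigenvalue of $H$, and then use Jensen's inequality for the exponential:
\[
    \abs{\det(H-\ii\eta)} e^{-nN\int h \diff\gamma} \leq \int \abs{\det(H-u)} e^{-nNh(u)} \gamma(\diff u).
\]
The right side has expectation at most one. Hence $\phi_N(\ii\eta) \leq \int h \diff\gamma \leq \phi_N(0) + C\sqrt\eta$.
\end{proof}

\begin{lem}
\label{lem:score}
For every site $x$ and every $\eta > 0$,
\[
    \E_\eta\left[ \left( \re M_{xx}(\ii\eta) - \frac{\xi_x}{b} \right)^2 \right] \leq \frac1N \left( \frac{1}{\eta^2} + \frac1b \right).
\]
\end{lem}
\begin{proof}
Under $\P_\eta$, given all the other variables, $\xi_x$ has density proportional to $e^{N\Lambda}$, where $\Lambda = \frac1N\log\abs{\det(H-\ii\eta)} - \xi_x^2/(2b)$. The derivatives of $\Lambda$ in $\xi_x$ are
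\[
    \Lambda' = \re M_{xx} - \frac{\xi_x}{b}, \qquad \Lambda'' = -\frac1N \re\Tr(R_{xx}^2) - \frac1b.
\]
The density has Gaussian tails, so integration by parts gives $N\E_\eta[(\Lambda')^2] = -\E_\eta[\Lambda''] \leq \eta^{-2} + b^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elastic manifold}
\label{sec:manifold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Establishing the complexity formulas.}
\label{subsec:establishing}
Here we prove Theorem \ref{thm:limit}. The lattice enters through a single property. Every function of $K$ commutes with the translations of $\Omega$, so its diagonal is constant:
\begin{equation}
\label{eqn:diagonal}
    f(K)_{xx} = \int f \diff\nu \qquad \text{for all } x \in \Omega.
\end{equation}

\begin{lem}
\label{lem:dyson}
Fix $\eta > 0$, and let $(\Q,z)$ be $(\P_\eta,\ii\eta)$ or $(\P_+,-\eta)$. Under $\Q$, the pairs $(\xi,M(z))$ are tight as $N \to \infty$, and every subsequential limit in law $(\xi,M)$ satisfies, almost surely,
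\begin{equation}
\label{eqn:dyson}
    \bigl( K + \diag(\xi_x - z - bM_{xx})_{x \in \Omega} \bigr) M = \Id.
\end{equation}
\end{lem}
\begin{proof}
Take $T$ from Lemma \ref{lem:apriori}. Tightness follows from that lemma and $\|M(z)\| \leq 1/\eta$. For $\zeta$ outside the spectrum of $H$, let
\[
    \mc{E}(\zeta) = \bigl( K + \diag(\xi_x - \zeta - bM_{xx}(\zeta))_{x \in \Omega} \bigr) M(\zeta) - \Id.
\]
It suffices to show that $\mc{E}(z) \to 0$ in $\Q$-probability.

First fix $\zeta$ with $\im\zeta > 0$, and work under $\P$, conditionally on a value $\xi \in [-T,T]^n$. Taking the trace of the $(x,y)$ block of $(H-\zeta)R = \Id$ gives
\[
    \mc{E}_{xy} = -\frac1N \Tr(W_xR_{xy}) - bM_{xx}M_{xy}.
\]
Gaussian integration by parts gives
\[
    \E[(W_x)_{ij}(R_{xy})_{ji} \mid \xi] = -\frac bN \, \E[(R_{xx})_{jj}(R_{xy})_{ii} + (R_{xx})_{ji}(R_{xy})_{ji} \mid \xi].
\]
Summing over $i$ and $j$, we find $\E[\mc{E}_{xy} \mid \xi] = bN^{-2} \, \E[\Tr(R_{xx}^TR_{xy}) \mid \xi] = O(1/N)$.

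If $W$ is changed to $W'$, the resolvent identity shows that each $M_{xy}$ changes by at most $N^{-1/2}(\im\zeta)^{-2}\|W-W'\|_{\mathrm{HS}}$. Since $M$ and $\xi$ are bounded, $\mc{E}$ is Lipschitz in $M$. So $\mc{E}$ is an $O(1/N)$-Lipschitz function of the standard Gaussian vector $\sqrt{N/(2b)} \, W$. For each $\epsilon > 0$, Gaussian concentration now gives
\[
    \P\bigl( \|\mc{E}(\zeta)\| > \epsilon, \ \xi \in [-T,T]^n \bigr) = O(e^{-cN^2}).
\]
By Lemma \ref{lem:apriori}, $\mc{E}(\zeta) \to 0$ in $\Q$-probability. This covers $z = \ii\eta$.

For $z = -\eta$, on the event $\{H > 0, \ \xi \in [-T,T]^n\}$ we have $\|R(z+\ii\delta) - R(z)\| \leq \delta/\eta^2$, and hence $\|\mc{E}(z+\ii\delta) - \mc{E}(z)\| \leq C\delta$ for $0 < \delta < 1$. Apply the previous step with $\zeta = z+\ii\delta$, and let $\delta \downarrow 0$.
\end{proof}

We need one consequence of \eqref{eqn:dyson} for each weight. For $\eta > 0$, let $q_\eta$ be the positive solution of
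\begin{equation}
\label{eqn:qeta}
    \frac{\eta}{q} + b\int \frac{\nu(\diff\lambda)}{\lambda^2+q^2} = 1.
\end{equation}
The left side decreases from $+\infty$ to $0$, with negative derivative in $q$, so $q_\eta$ is unique and smooth in $\eta$. The left side exceeds one if $0 < q \leq q_0$, and for fixed $q > q_0$ it is less than one when $\eta$ is small. Hence $q_\eta \to q_0$ as $\eta \downarrow 0$. Multiplying \eqref{eqn:qeta} by $q_\eta$ also shows that $0 \leq q_\eta - \eta \leq b/\eta$.

\begin{lem}
\label{lem:maximum}
For every $\eta > 0$, we have $\E_\eta[\im\tr M(\ii\eta)] \to (q_\eta-\eta)/b$.
\end{lem}
\begin{proof}
Let $(\xi,M)$ be a subsequential limit under $\P_\eta$. By Lemma \ref{lem:score}, $\xi_x = b\re M_{xx}$ for all $x$. So \eqref{eqn:dyson} becomes
\[
    (K - \ii Q)M = \Id, \qquad Q = \diag(q(x))_{x \in \Omega}, \qquad q(x) = \eta + b\im M_{xx} \geq \eta.
\]
Write $M = X + \ii Y$ with $X$ and $Y$ real. Then $KX + QY = \Id$ and $QX = KY$, so that $Y = (Q + KQ^{-1}K)^{-1}$. Let $q_-$ and $q_+$ be the smallest and largest of the $q(x)$. Inverting the inequalities $q_- + K^2/q_+ \leq Q + KQ^{-1}K \leq q_+ + K^2/q_-$ gives
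\[
    q_-(K^2+q_-q_+)^{-1} \leq Y \leq q_+(K^2+q_-q_+)^{-1}.
\]
Set $\kappa = b\int (\lambda^2+q_-q_+)^{-1} \nu(\diff\lambda)$. Taking diagonal entries and using \eqref{eqn:diagonal}, we get $\kappa q_- \leq q(x) - \eta \leq \kappa q_+$ for every $x$. At the two extremal sites this says
\[
    (1-\kappa)q_+ \leq \eta \leq (1-\kappa)q_-.
\]
Since $\eta > 0$, we have $\kappa < 1$, and then $q_+ = q_-$. The common value solves \eqref{eqn:qeta}. Thus $\im M_{xx} = (q_\eta-\eta)/b$ for all $x$, in every subsequential limit. As $M(\ii\eta)$ is bounded, the expectations converge.
\end{proof}

\begin{lem}
\label{lem:trace}
Suppose that $b > b_c$. For every $\epsilon > 0$, we have $\P_+(\bar\xi > \theta-\epsilon) \to 1$.
\end{lem}
\begin{proof}
Let $\eta = \epsilon/2$, and let $(\xi,M)$ be a subsequential limit of $(\xi,M(-\eta))$ under $\P_+$. Then $M$ is real, symmetric and positive semidefinite. By \eqref{eqn:dyson} it is invertible, with
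\[
    M^{-1} = K + P > 0, \qquad P = \diag(\xi_x + \eta - bM_{xx})_{x \in \Omega}.
\]
Let $Z = (K+a)^{-1}$. Then
\[
    0 \leq (M-Z)(K+P)(M-Z) = M - Z + Z(P-a)Z.
\]
By \eqref{eqn:diagonal} and \eqref{eqn:parameters}, every diagonal entry of $bZ^2$ equals one. Since $P$ is diagonal, $b\tr[Z(P-a)Z] = \tr P - a$. Therefore
\[
    0 \leq b\tr M - b\tr Z + \tr P - a = \bar\xi + \eta - \theta.
\]
So every subsequential limit of $\bar\xi$ is almost surely at least $\theta - \epsilon/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first integrate \eqref{eqn:sigma} in $r$. The result, with $b > b_c$ in the second formula, is
\begin{equation}
\label{eqn:closed}
    \Sigma(\nu,b) = \frac12 \int \log\left(1+\frac{q_0^2}{\lambda^2}\right) \nu(\diff\lambda) - \frac{q_0^2}{2b}, \qquad
    \Sst(\nu,b) = \int \log\left(1+\frac a\lambda\right) \nu(\diff\lambda) + \frac{a^2}{2b} - \frac{a\theta}{b}.
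\end{equation}

\medskip
\noindent\textbf{Step 1 (critical points):} Let
\[
    \Phi(\eta) = \frac12 \int \log(\lambda^2+q_\eta^2) \, \nu(\diff\lambda) - \frac{(q_\eta-\eta)^2}{2b}.
\]
By \eqref{eqn:qeta}, the partial derivative of this expression in $q_\eta$ vanishes. So Lemma \ref{lem:maximum} gives
\[
    \frac{\diff}{\diff\eta} \phi_N(\ii\eta) = \E_\eta[\im\tr M(\ii\eta)] \longrightarrow \frac{q_\eta-\eta}{b} = \Phi'(\eta).
\]
The left side lies in $[0,1/\eta]$. By bounded convergence, $\phi_N(\ii\eta') - \phi_N(\ii\eta) \to \Phi(\eta') - \Phi(\eta)$ whenever $0 < \eta < \eta'$. Now let $\eta' \to \infty$. By \eqref{eqn:apriori} we have $0 \leq \phi_N(\ii\eta') - \log\eta' \leq C/(\eta')^2$ for all $N$. We also have $\Phi(\eta') - \log\eta' \to 0$, because $q_{\eta'} - \eta' \to 0$. Hence $\phi_N(\ii\eta) \to \Phi(\eta)$ for each $\eta > 0$. Lemma \ref{lem:eta} then gives
\[
    \lim_{N \to \infty} \phi_N(0) = \lim_{\eta \downarrow 0} \Phi(\eta) = \Sigma(\nu,b) + \int \log\lambda \, \nu(\diff\lambda).
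\]
By Lemma \ref{lem:kacrice}, this is the claim for $\Ntot$.

\medskip
\noindent\textbf{Step 2 (minima, $b \leq b_c$):} Here both integrands in \eqref{eqn:sigma} vanish. By Step 1, $1 \leq \E[\Nst] \leq \E[\Ntot] = e^{o(N)}$, as required.

\medskip
\noindent\textbf{Step 3 (minima, $b > b_c$):} For $r \geq 0$, let
\[
    G_N(r) = \frac{1}{nN} \log \E[\det(H+r)\mathbf{1}_{H+r>0}] + \frac{r^2}{2b}, \qquad
    G(r) = \int \log(\lambda+r) \, \nu(\diff\lambda) + \frac{r^2}{2b}.
\]
The function $G_N$ is convex by \eqref{eqn:shift}, and $G'(a) = \theta/b$. The matrix $H+r$ belongs to the model with $A+r$ in place of $A$, that is, with mass $\mu_0+r$. If $r \geq a$, then $\int (\lambda+r)^{-2}\nu(\diff\lambda) \leq 1/b$, so Step 2 applies to that model. With Lemma \ref{lem:kacrice}, this gives
\[
    G_N(r) \to G(r) \qquad \text{for all } r \geq a.
\]
By convexity, $G_N(0) \geq G_N(a) - \frac a\delta (G_N(a+\delta) - G_N(a))$ for all $\delta > 0$. Letting $N \to \infty$ and then $\delta \downarrow 0$, we obtain
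\[
    \liminf_{N \to \infty} G_N(0) \geq G(a) - \frac{a\theta}{b}.
\]
Conversely, \eqref{eqn:shift} and Lemma \ref{lem:trace} show that, for every $\epsilon > 0$ and all large $N$,
\[
    e^{nN(G_N(a)-G_N(0))} = \E_+\bigl[e^{nNa\bar\xi/b}\bigr] \geq \frac12 \, e^{nNa(\theta-\epsilon)/b}.
\]
Hence $G_N(0) \to G(a) - a\theta/b$. By Lemma \ref{lem:kacrice}, $\frac{1}{nN}\log\E[\Nst]$ tends to $G(a) - a\theta/b - G(0)$, which is $\Sst(\nu,b)$ by \eqref{eqn:closed}.
\end{proof}

\subsection{Analyzing the complexity formulas.}
\label{subsec:analyzing}
In this subsection $\nu$ is arbitrary. The phase diagram can be read directly from \eqref{eqn:sigma}. To compare \eqref{eqn:sigma} with $F$, we use the following description of $\rho = \rho_{\mathrm{sc},b} \boxplus \nu$, due to Biane \cite{Bia97} and restated in \cite[Section 2.2]{CDFF11}. For $\im z > 0$ and $s \in \R$, let
\[
    m(z) = \int \frac{\rho(\diff\lambda)}{\lambda-z}, \qquad \omega(z) = z + bm(z), \qquad
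    \tau(s) = \inf\left\{ q \geq 0 : \int \frac{\nu(\diff\lambda)}{(\lambda-s)^2+q^2} \leq \frac1b \right\}.
\]
Then
\begin{equation}
\label{eqn:pastur}
    m(z) = \int \frac{\nu(\diff\lambda)}{\lambda-\omega(z)}.
\end{equation}
The function $\omega$ extends continuously to $\R$, where $\omega(u) = p(u) + \ii\tau(p(u))$ for an increasing homeomorphism $p$ of $\R$. The measure $\rho$ has the bounded density $\tau(p(u))/(\pi b)$.

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\textbf{Step 1 (phase diagram):} Both expressions in parentheses in \eqref{eqn:sigma} equal $\delta := 1/b_c - 1/b$ at $r = 0$, and both decrease strictly in $r$. For $r > 0$ the first is strictly larger, because $\lambda^2+r^2 < (\lambda+r)^2$. This proves (i) and the inequalities in (ii).

For small $r$, the two expressions are $\delta - I_4r^2 + O(r^4)$ and $\delta - 2I_3r + O(r^2)$. As $\delta \downarrow 0$, their zeros therefore satisfy $q_0^2 = \delta/I_4 + O(\delta^2)$ and $a = \delta/(2I_3) + O(\delta^2)$. Thus
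\[
    \Sigma = \frac{\delta q_0^2}{2} - \frac{I_4q_0^4}{4} + O(q_0^6) = \frac{\delta^2}{4I_4} + O(\delta^3), \qquad
    \Sst = \frac{\delta a^2}{2} - \frac{2I_3a^3}{3} + O(a^4) = \frac{\delta^3}{24I_3^2} + O(\delta^4).
\]
Since $\delta = I_2^2(b-b_c) + O((b-b_c)^2)$, this proves (iii).

\medskip
\noindent\textbf{Step 2 (variational form):} Since $m$ is continuous up to the real line, $F$ is differentiable, with
\[
    F'(u) = -\re m(u) - \frac ub = -\frac{p(u)}{b}.
\]
So $F$ increases up to the zero of $p$, and decreases after it. To evaluate $F$, we use the identity
\[
    \int \log(z-\lambda) \, \rho(\diff\lambda) = \int \log(\omega(z)-\lambda) \, \nu(\diff\lambda) + \frac{(\omega(z)-z)^2}{2b}, \qquad \im z > 0.
\]
(Identities of this kind are well known; see for example \cite{HS23,CBG25}.) It holds because both sides have derivative $-m(z)$, by \eqref{eqn:pastur}, and their difference tends to zero as $z \to \ii\infty$. If $u$ is real and $p(u) \leq 0$, then $\omega = \omega(u)$ lies outside the support of $\nu$. Letting $z \to u$ in \eqref{eqn:pastur} and in the real part of the identity, we get
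\begin{equation}
\label{eqn:Fvalue}
    u = \omega - b\int \frac{\nu(\diff\lambda)}{\lambda-\omega}, \qquad
    F(u) = \int \log\abs{1-\frac\omega\lambda} \nu(\diff\lambda) + \frac{\re(\omega^2-2u\omega)}{2b}.
\end{equation}
At the zero of $p$ we have $\omega = \ii\tau(0) = \ii q_0$. By \eqref{eqn:Fvalue} and \eqref{eqn:closed}, this zero is $v$, and $\sup_{\R} F = F(v) = \Sigma(\nu,b)$.

If $b \leq b_c$, then $\tau$ vanishes on $(-\infty,0]$, so $\rho$ has no mass to the left of $v$. Hence $v \leq \ell$, and $\sup_{u \leq \ell} F(u) = F(v) = 0 = \Sst(\nu,b)$.

If $b > b_c$, then $\tau$ vanishes on $(-\infty,-a]$ and is positive on $(-a,0]$. Hence $\omega(\ell) = -a$ and $\ell < v$. By \eqref{eqn:Fvalue} and \eqref{eqn:closed},
\begin{equation}
\label{eqn:edge}
    \ell = -\theta, \qquad \sup_{u \leq \ell} F(u) = F(\ell) = \Sst(\nu,b).
\end{equation}
This proves \eqref{eqn:variational} and the rest of (ii).
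\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft spins in an anisotropic well}
\label{sec:soft}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now $n = 1$ and $H = D_N + W + \xi$. In place of Lemma \ref{lem:dyson} we use Pastur's theorem \cite{Pas72,PS11}: under the hypotheses of Theorem \ref{thm:soft}, the mean empirical spectral measure of $D_N+W$ converges weakly to $\rho = \rho_{\mathrm{sc},b} \boxplus \nu$.

\begin{proof}[Proof of Theorem \ref{thm:soft}]
For $r \geq 0$, the matrices $D_N+r$ satisfy the hypotheses with $\nu$ translated by $r$, and $\frac1N\log\det(D_N+r) \to \int \log(\lambda+r) \, \nu(\diff\lambda)$. So the proof of Theorem \ref{thm:limit} applies unchanged, once we check the conclusions of Lemmas \ref{lem:maximum} and \ref{lem:trace}.

If $f$ is bounded and Lipschitz, the Hoffman-Wielandt inequality shows that $\tr f(D_N+W)$ is an $O(1/N)$-Lipschitz function of $\sqrt{N/(2b)} \, W$. By Gaussian concentration and Lemma \ref{lem:apriori}, the empirical spectral measure of $D_N+W$ converges weakly to $\rho$ in probability, under $\P_\eta$ and under $\P_+$.

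Under $\P_\eta$, the pairs $(\xi,M(\ii\eta))$ are tight, and every subsequential limit satisfies $M = m(\ii\eta-\xi)$. It also satisfies $\xi = b\re M$, by Lemma \ref{lem:score}. So \eqref{eqn:pastur} reads $M = \int (\lambda-\ii q)^{-1}\nu(\diff\lambda)$, with $q = \eta + b\im M \geq \eta$. The imaginary part of this equation is \eqref{eqn:qeta}. Hence $q = q_\eta$, which gives the conclusion of Lemma \ref{lem:maximum}.

Under $\P_+$, with probability tending to one, $D_N+W$ has an eigenvalue below $\ell+\epsilon$. Since $H > 0$, this forces $\xi > -\ell-\epsilon$. When $b > b_c$ we have $-\ell = \theta$ by \eqref{eqn:edge}, which gives the conclusion of Lemma \ref{lem:trace}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix\quad The Kac-Rice computation}
\addcontentsline{toc}{section}{Appendix\quad The Kac-Rice computation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

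We use the Kac-Rice formula in the following form, which follows from \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW09} by monotone convergence. Let $f$ be a Gaussian field on $\R^k$ with $C^3$ paths, such that $\nabla f(y)$ has a nondegenerate law, with density $\varphi_y$, for each $y$. Then almost surely all critical points of $f$ are nondegenerate. For each open set $O$ of symmetric matrices, the mean number of critical points with Hessian in $O$ is
\[
    \int_{\R^k} \E\bigl[ \abs{\det\nabla^2f(y)} \mathbf{1}_{\nabla^2f(y) \in O} \bigm| \nabla f(y) = 0 \bigr] \varphi_y(0) \diff y.
\]

\begin{proof}[Proof of Lemma \ref{lem:kacrice}]
In both models the energy has the form $f(y) = \frac12\ip{y,Ay} + V(y)$, where $V$ is a centered stationary Gaussian field on $\R^{nN}$. Since $B$ has four derivatives at zero, the spectral measure of $V$ has a finite eighth moment. So $V$ has $C^3$ paths, by Kolmogorov's criterion.

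Differentiating the covariance shows that $\nabla V(y)$ has independent coordinates whose variance is a positive multiple of $-B'(0) > 0$, and that $\nabla V(y)$ is independent of $\nabla^2V(y)$. It also shows that $\nabla^2V(y)$ is block diagonal, with independent blocks, and that the entries $(i,j)$ and $(k,l)$ of a block have covariance $\frac bN(\delta_{ij}\delta_{kl} + \delta_{ik}\delta_{jl} + \delta_{il}\delta_{jk})$. Thus $\nabla^2f(y)$ has the law of $H$, and the conditioning can be dropped. If $\varphi$ is the density of $\nabla V(0)$, then $\int \varphi_y(0) \diff y = \int \varphi(-Ay) \diff y = 1/\det A$. This gives both identities.

Finally, the suprema $S_j$ of $\abs{V}$ over the cubes $j+[0,1]^{nN}$, $j \in \Z^{nN}$, are identically distributed, and they have Gaussian tails by Fernique's theorem. By the Borel-Cantelli lemma, $S_j \leq \|j\|$ for all but finitely many $j$. Since $A > 0$, it follows that $f(y) \to +\infty$ as $\|y\| \to \infty$ (see also \cite[Section 2]{XZ22}). Hence $\Nst \geq 1$ almost surely.
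\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AEKN19}

\bibitem[AEKN19]{AEKN19}
J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger, and Yu.~Nemish.
Location of the spectrum of Kronecker random matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 661--696.

\bibitem[AW09]{AW09}
J.-M.~Aza\"is and M.~Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[BCNS22]{BCNS22}
D.~Belius, J.~\v{C}ern\'y, S.~Nakajima, and M.~A.~Schmidt.
Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field.
\emph{J. Stat. Phys.} 186 (2022), article 12.

\bibitem[BBM22]{BBM22}
G.~Ben Arous, P.~Bourgade, and B.~McKenna.
Exponential growth of random determinants beyond invariance.
\emph{Probab. Math. Phys.} 3 (2022), 731--789. arXiv:2105.05000.

\bibitem[BBM24]{BBM24}
G.~Ben Arous, P.~Bourgade, and B.~McKenna.
Landscape complexity beyond invariance and the elastic manifold.
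\emph{Comm. Pure Appl. Math.} 77 (2024), 1302--1352. Numbering refers to arXiv:2105.05051.

\bibitem[BK24]{BK24}
G.~Ben Arous and P.~Kivimae.
The Larkin mass and replica symmetry breaking in the elastic manifold.
arXiv:2410.22601.

\bibitem[Bia97]{Bia97}
P.~Biane.
On the free convolution with a semi-circular distribution.
\emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem[CDFF11]{CDFF11}
M.~Capitaine, C.~Donati-Martin, D.~F\'eral, and M.~F\'evrier.
Free convolution with a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices.
\emph{Electron. J. Probab.} 16 (2011), 1750--1792. arXiv:1006.3684.

\bibitem[CBG25]{CBG25}
F.~Concetti, D.~Belius, and G.~Genovese.
Variational formula for the logarithmic potential of free additive convolutions.
arXiv:2506.19064.

\bibitem[Fyo04]{Fyo04}
Y.~V.~Fyodorov.
Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices.
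\emph{Phys. Rev. Lett.} 92 (2004), 240601.

\bibitem[FLD20]{FLD20}
Y.~V.~Fyodorov and P.~Le Doussal.
Manifolds in a high-dimensional random landscape: complexity of stationary points and depinning.
\emph{Phys. Rev. E} 101 (2020), 020101. arXiv:1908.09217.

\bibitem[FW07]{FW07}
Y.~V.~Fyodorov and I.~Williams.
Replica symmetry breaking condition exposed by random matrix calculation of landscape complexity.
\emph{J. Stat. Phys.} 129 (2007), 1081--1116.

\bibitem[GZ00]{GZ00}
A.~Guionnet and O.~Zeitouni.
Concentration of the spectral measure for large matrices.
\emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem[HS23]{HS23}
B.~Huang and M.~Sellke.
Strong topological trivialization of multi-species spherical spin glasses.
arXiv:2308.09677.

\bibitem[Pas72]{Pas72}
L.~A.~Pastur.
On the spectrum of random matrices.
\emph{Theoret. Math. Phys.} 10 (1972), 67--74.

\bibitem[PS11]{PS11}
L.~Pastur and M.~Shcherbina.
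\emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical Society, 2011.

\bibitem[XZ22]{XZ22}
H.~Xu and Q.~Zeng.
Hessian spectrum at the global minimum and topology trivialization of locally isotropic Gaussian random fields.
arXiv:2210.15254.

\end{thebibliography}

\end{document}
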